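\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\vol}{vol}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}^2}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title[Toric Hermitian ALF instantons: a short proof]{A short proof of the classification of toric Hermitian ALF gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Biquard and Gauduchon proved that the Kerr, Chen-Teo, Taub-bolt and reversed Taub-NUT metrics exhaust the smooth toric Hermitian ALF instantons which are not Kähler. We derive this theorem from one scalar equation for the conformal factor, with no ansatz for the metric and no asymptotic expansion. The argument only requires the selfdual Weyl tensor to tend to zero at infinity. In this generality the Eguchi-Hanson metric joins the list.
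\end{abstract}

\maketitle

For three decades the Kerr metrics were expected to be the only nonflat asymptotically flat gravitational instantons. Chen and Teo \cite{CT11} found a second family, and Aksteiner and Andersson \cite{AA21} showed that it shares with the Kerr family the property of being Hermitian. Biquard and Gauduchon then proved that, in the presence of a torus action, no further Hermitian ALF example remains to be found:

\begin{mthm}[{\cite[Theorem A]{BG21}}]\label{thm:A}
  A smooth, toric, Hermitian, Ricci flat ALF metric in dimension $4$ is either Kähler or, up to scale, one of the following: a Kerr metric, a Chen-Teo metric, the Taub-bolt metric, the reversed Taub-NUT metric.
\end{mthm}

Here `reversed' means that the orientation is not the hyperKähler one, and the Schwarzschild metric counts as a Kerr metric. The other terms are defined in section \ref{sec:hermitian}. The purpose of this paper is to give a short proof of theorem \ref{thm:A}. Almost nothing of the ALF condition is needed, and what we actually prove is:

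\begin{mthm}\label{thm:B}
  Let $(M^4,g)$ be complete, noncompact, toric, Hermitian and Ricci flat. Suppose that the selfdual Weyl tensor $W^+$ is not identically zero and tends to zero at infinity. Then, up to scale, $g$ is one of the metrics listed in theorem \ref{thm:A} or the reversed Eguchi-Hanson metric.
\end{mthm}

The proof in \cite{BG21} starts from an asymptotic analysis of the twistor equation. It passes through the Toda equation and a transformation of Ward \cite{War90} to reach Tod's formulas \cite{Tod20} for the metric in terms of a harmonic function. This function is identified from expansions of the symplectic potential at the boundary of the moment polytope and at infinity. The smoothness conditions are then extracted from the behaviour of Tod's formulas near the axis. The closest work to ours is that of Araneda and Lucietti \cite{AL25}, who settle the ALE case and simplify the ALF case by working in Weyl-Papapetrou coordinates instead of the polytope. We follow them in this choice of coordinates. Their argument still rests on Tod's formulas and on expansions at infinity and near the axis.

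There are also more general theories. Li \cite{Li23} shows that Hermitian non-Kähler instantons with $L^2$ curvature are ALE or toric, and in the second case concludes by \cite{BG21}. So for $L^2$ curvature the list of theorem \ref{thm:B} is known from \cite{BG21,Li23,AL25}. Toric instantons which need not be Hermitian are studied through harmonic maps by Li and Sun \cite{LS25,LS26}, through solitons by Andersson, Dahl and Nilsson \cite{ADN26}, and through twistors by Dunajski, Mason and Tod \cite{DMT26}. We use none of these results.

Our proof is organized around a single equation. Write the simple eigenvalue of $W^+$ as $2\xi^{-3}$. The formula for the scalar curvature of the Kähler metric $\xi^{-2}g$ reads
\[
  \frac12\Delta\xi=\frac{|d\xi|^2}{\xi}+\frac1{\xi^2}.
\]
On the free orbits this gives a gradient bound for $\log\xi$, which forces the orbit space to be a half-plane. It also produces a \emph{positive} harmonic function on $\R^3$ minus some points, so that Bôcher's theorem determines $\xi$. These two facts replace the analysis at infinity. At a fixed point, the same equation gives the jump in the slope of $\xi$ along the axis. Together with the Gauss-Bonnet formula on the invariant spheres, this gives all the constraints that we need, and replaces the analysis of the metric near the axis.

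Several ingredients come from earlier work. The encoding of the metric by a convex piecewise linear function is the central idea of \cite{BG21}. Formula (\ref{eq:xi}) and relations equivalent to (\ref{eq:jump}) and (\ref{eq:rec}) are obtained there by the route described above, and our final count is a variant of theirs. The linear equation in (\ref{eq:linear}) is a form of the linearization of Ward and Tod. The sign of the eigenvalue is found as in \cite{Li23}. The positivity of the first Chern class, of which lemma \ref{lem:GB} is an elementary instance, was discovered by LeBrun \cite{LeB97} in the compact case and is used for instantons in \cite{Li23}. Positive harmonic functions play a similar role in the hyperKähler case \cite{Bie99}.

We only prove the classification of smooth metrics. The existence of the metrics in the list is quoted from the literature, and the conical metrics of \cite{BG21} are not considered.

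\subsubsection*{Overview of the paper} Section \ref{sec:hermitian} reduces theorem \ref{thm:A} to theorem \ref{thm:B} and establishes the equation for $\xi$. In section \ref{sec:orbit} we identify the orbit space with a half-plane. In section \ref{sec:boundary} we study $\xi$ on the boundary and find that there are at most three fixed points. In section \ref{sec:solutions} we calculate $\xi$ and show that it determines the metric. The list is drawn up in section \ref{sec:classification}.

\section{Hermitian metrics and the conformal factor}
\label{sec:hermitian}

Manifolds are smooth and connected. We call $(M^4,g)$ \emph{Hermitian} if it is equipped with an orthogonal integrable complex structure $J$. We orient $M$ by $J$ and put $\omega=g(J\cdot,\cdot)$. We say that $g$ is \emph{Kähler} if some parallel orthogonal complex structure induces this orientation. We call $(M,g)$ \emph{toric} if it has an effective isometric action of $\TT=\ft/2\pi\mathbb{Z}^2$, and we identify the elements of $\ft$ with Killing fields. The Laplacian is $\Delta=\Div\nabla$. The curvature operator $\mathcal R$ is normalized to be the identity on the unit sphere; for a Ricci flat metric $\mathcal R=W^++W^-$.

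\subsection{The ALF condition}

\begin{defn}[{\cite[\S1]{BG21}}]
  A toric manifold $(M^4,g)$ is \emph{toric ALF} if the complement of a compact set is $(r_0,\infty)\times L$, with $L$ finitely covered by $S^1\times S^2$ or $S^3$, and there
  \[
    g=dr^2+r^2\gamma+\eta^2+h,\qquad |\nabla^kh|=O(r^{-1-k}).
  \]
  Here $\eta$ is a 1-form on $L$, there is a vector field $T_\infty$ on $L$ with $\eta(T_\infty)=1$ and $T_\infty\lrcorner\, d\eta=0$, and $\gamma$ is a $T_\infty$-invariant transverse metric of curvature $1$. The torus acts on the end through $L$ and preserves these data, and $T_\infty\in\ft$.
\end{defn}

We use only four consequences: $g$ is complete, its curvature tends to zero, its volume growth is cubic, and $|K_1\wedge K_2|$ is unbounded for a basis $(K_1,K_2)$ of $\ft$.

In \cite{BG21} the non-Kähler case is treated under the hypothesis $W^+\neq0$. The next lemma shows that nothing is lost in doing so.

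\begin{lem}
  A toric ALF Ricci flat metric with $W^+\equiv0$ is Kähler.
\end{lem}
\begin{proof}
  Since $\mathcal R=W^-$, the bundle $\Lambda^+$ is flat. For $K\in\ft$, the Killing identity $\nabla_X\nabla K=\pm\mathcal R(X\wedge K)$ shows that $(\nabla K)^+$ is parallel. If $g$ is not Kähler, these forms all vanish. Since $\Lambda^+$ and $\Lambda^-$ commute, $K_1$ and $K_2$ then preserve every local parallel selfdual form $\alpha$, and $\alpha(K_1,K_2)$ is constant by Cartan's formula. So $|K_1\wedge K_2|^2=2|(K_1\wedge K_2)^+|^2$ is constant, a contradiction.
\end{proof}

The Eguchi-Hanson metric has quartic volume growth, so theorem \ref{thm:B} implies theorem \ref{thm:A}. \emph{From now on $(M,g,J)$ satisfies the hypotheses of theorem \ref{thm:B}.}

\subsection{The conformal factor}

We start from the following classical result, which combines the Riemannian Goldberg-Sachs theorem \cite{AG97} with a theorem of Derdziński \cite[Prop. 5]{Der83}.

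\begin{thm}\label{thm:derdzinski}
  On a Hermitian Einstein 4-manifold with $W^+\not\equiv0$, one has $W^+\omega=\lambda\omega$ for a nowhere vanishing function $\lambda$. The other eigenvalue $-\frac\lambda2$ of $W^+$ is double, and $(|\lambda|^{\frac23}g,J)$ is a Kähler structure.
\end{thm}

We define
\[
  \xi=(2/|\lambda|)^{\frac13},\qquad g_K=\xi^{-2}g,\qquad \omega_K=\xi^{-2}\omega,\qquad T=J\nabla\xi.
\]
The hypothesis at infinity says that \emph{the sets $\{\xi\leq C\}$ are compact}. The torus is connected and preserves $W^+$, so it preserves $\xi$ and $J$.

\begin{lem}
  The vector field $T$ preserves $g$ and $J$. One has $\lambda=2\xi^{-3}>0$ and
  \begin{equation}\label{eq:main}
    \frac12\Delta\xi=\frac{|d\xi|^2}{\xi}+\frac1{\xi^2}.
  \end{equation}
\end{lem}
\begin{proof}
  The conformal change of the trace free Ricci tensor gives $0=\Ric_0^{g_K}+2\xi(\nabla^{g_K}d\xi^{-1})_0$. So the $g_K$-Hessian of $\xi^{-1}$ is $J$-invariant, which means that $J\nabla^{g_K}\xi^{-1}=-T$ preserves $g_K$ and $J$. It also preserves $\xi$, hence $g$.

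  On a Kähler surface, the Kähler form is an eigenform of $W^+$ with eigenvalue $\frac16\Scal$. Therefore $\Scal_{g_K}=6\xi^2\lambda$. The conformal change of the scalar curvature gives $\Scal_{g_K}=-6\xi^3\Delta\xi^{-1}$, so
  \[
    \Delta\xi^{-1}=-\lambda\xi^{-1}.
  \]
  At a maximum of $\xi^{-1}$ we get $\lambda\geq0$. Hence $\lambda>0$ everywhere, and expanding the left hand side gives (\ref{eq:main}).
\end{proof}

\begin{lem}\label{lem:GB}
  If $D\subset M$ is a compact totally geodesic complex curve, then
  \[
    c_1(M)\cdot D=\chi(D)+D\cdot D=\frac1{2\pi}\int_D\lambda\,\vol_D>0.
  \]
\end{lem}
\begin{proof}
  Take an orthonormal frame $(e_1,e_2=Je_1,e_3,e_4=Je_3)$ with $e_1$ tangent to $D$. The Levi-Civita connection preserves the tangent and normal bundles of $D$. Their curvatures are $\langle\mathcal R(e_1\wedge e_2),e_1\wedge e_2\rangle$ and $\langle\mathcal R(e_1\wedge e_2),e_3\wedge e_4\rangle$, with sum $\langle e_1\wedge e_2,\mathcal R\omega\rangle=\lambda$. Apply the Gauss-Bonnet formula to both bundles.
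\end{proof}

\section{The orbit space}
\label{sec:orbit}

Fix an orientation of $\ft$, and let $(K_1,K_2)$ be an oriented basis of $\mathbb{Z}^2\subset\ft$. We write $\ft_x\subset T_xM$ for the tangent space to the orbit of $x$.

\subsection{The orbits}

\begin{lem}\label{lem:orbits}
  For every $x\in M$ one has $J\ft_x\perp\ft_x$. The stabilizer of $x$ is a torus $U(1)^k$, $k\in\{0,1,2\}$, which acts in the standard way on $(\ft_x\oplus J\ft_x)^\perp\simeq\C^k$.
\end{lem}
\begin{proof}
  By Cartan's formula $\omega_K(K_1,K_2)$ is constant. Suppose that it is not zero, so that all orbits have dimension $2$. Let $D$ be the component of the zero set of $T$ through a minimum of $\xi$. It is a $\TT$-invariant, totally geodesic complex submanifold, and it is compact because $\xi$ is constant on it. So $D$ is a complex curve and a single orbit. The action trivializes the pullback of $(TM,J)$ by the finite covering $\TT\to D$. Hence $c_1(M)\cdot D=0$, contrary to lemma \ref{lem:GB}. This proves the first statement.

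  If the stabilizer $H$ has dimension $k$, then $\ft_x\oplus J\ft_x$ has complex dimension $2-k$. The group $H$ acts trivially on this space and faithfully on $T_xM$, so faithfully on the complement $\C^k$. Being abelian, it lies in a maximal torus of $U(k)$, and it has the same dimension as this torus.
\end{proof}

By the slice theorem, $Q=M/\TT$ is a surface with corners. Its \emph{vertices} are the fixed points. Over each \emph{edge} lies a totally geodesic complex curve, fixed by a circle. Over the interior $Q^\circ$ lies the set $M^\circ$ where the action is free. It is connected and dense, since its complement has codimension $2$. We identify invariant functions on $M$ with functions on $Q$.

The fields $K_i$ are holomorphic and commute, so $K_1$, $K_2$, $JK_1$, $JK_2$ all commute. On $M^\circ$ they are therefore local coordinate vector fields, and by lemma \ref{lem:orbits}
\begin{equation}\label{eq:block}
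  g=g_Q+\sum_{i,j=1}^2G_{ij}\,d\theta_id\theta_j,\qquad G_{ij}=g(K_i,K_j)=g_Q(JK_i,JK_j).
\end{equation}
Here $K_i=\partial_{\theta_i}$, and $g_Q$ is the quotient metric. We regard $(JK_1,JK_2)$ as a frame of $Q^\circ$, and use it to orient $Q^\circ$.

\begin{lem}
  The vector field $T$ belongs to $\ft$.
\end{lem}
\begin{proof}
  Since $\nabla\xi$ is orthogonal to the orbits, on $M^\circ$ we have $T=u_1K_1+u_2K_2$ with invariant functions $u_i$. For $X$ orthogonal to the orbits, $0=(\mathcal L_Tg)(X,K_j)=\sum_idu_i(X)G_{ij}$. So the $u_i$ are constant.
\end{proof}

\subsection{The Weyl-Papapetrou coordinates}

Put $\rho=|K_1\wedge K_2|=\sqrt{\det G}$, so that $\partial Q=\{\rho=0\}$. For any metric of the form (\ref{eq:block}), the trace of the Ricci tensor along the orbits is $-\rho^{-1}\Delta_Q\rho$. This gives the classical fact that $\rho$ is harmonic on $(Q^\circ,g_Q)$, see for example \cite{Har04}.

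For $K\in\ft$ consider the function $\sigma(K)=-\frac12\Div(JK)$, which is smooth on all of $M$. The field $JK$ commutes with the frame $(K_1,JK_1,K_2,JK_2)$, whose volume is $\rho^2$. Hence
\begin{equation}\label{eq:sigma}
  \sigma(K)=-d\log\rho\,(JK)\quad\text{on }M^\circ.
\end{equation}
We use this identity twice. First take $K=T$. Since $JT=-\nabla\xi$, we get $\frac12\Delta\xi=\sigma(T)=\langle d\xi,d\log\rho\rangle$. On the other hand $\Delta\xi=\Delta_Q\xi+\langle d\xi,d\log\rho\rangle$ by (\ref{eq:block}). With (\ref{eq:main}) we obtain, on $Q^\circ$,
\begin{equation}\label{eq:key}
  \Delta_Q\xi=\langle d\xi,d\log\rho\rangle=\frac{|d\xi|^2}\xi+\frac1{\xi^2}.
\end{equation}
In particular $d\xi$ and $d\rho$ do not vanish on $Q^\circ$.

Next consider the smooth vector field on $M$
\[
  Z=\sigma(K_1)JK_2-\sigma(K_2)JK_1,
\]
which does not depend on the oriented basis of $\mathbb{Z}^2$. The frame $(JK_1,JK_2)$ has area $\rho$, so (\ref{eq:sigma}) says that $Z^\flat=-*d\rho$ on $Q^\circ$. Thus $Z^\flat$ is closed. If $z$ is a local primitive, then $w=z+i\rho$ is an oriented conformal coordinate on $Q^\circ$.

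Over an edge, choose the basis so that $K_1$ vanishes there and rotates the normal line $\C$ with weight $+1$. The linearization of $JK_1$ is $-1$ on the normal line and $0$ on the tangent line. Therefore, over this edge,
\begin{equation}\label{eq:edge}
  \sigma(K_1)=1,\qquad Z=JK_2\neq0.
\end{equation}
In particular $z$ is strictly monotone along each edge.

\subsection{The half-plane}

Let $\HH=\{z+i\rho,\ \rho>0\}$.

\begin{prop}\label{prop:unif}
  The form $Z^\flat$ has a smooth invariant primitive $z$ on $M$. The map $w=z+i\rho$ is a homeomorphism of $Q$ onto $\HH\cup\R$, and a diffeomorphism of $Q^\circ$ onto $\HH$. On $\HH$ one has
  \begin{equation}\label{eq:linear}
    \xi_{\rho\rho}+\xi_{zz}=\frac{\xi_\rho}\rho,\qquad 0<\rho\,\xi_\rho<\xi.
  \end{equation}
\end{prop}
\begin{proof}
  In a local coordinate $w$ we have $g_Q=|d\rho|^{-2}(d\rho^2+dz^2)$, and (\ref{eq:key}) becomes
  \begin{equation}\label{eq:key2}
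    \xi_{\rho\rho}+\xi_{zz}=\frac{\xi_\rho}\rho=\frac{\xi_\rho^2+\xi_z^2}\xi+\frac1{\xi^2|d\rho|^2}.
  \end{equation}
  This implies (\ref{eq:linear}).

  \emph{The interior.} Consider on $Q^\circ$ the hyperbolic metric
  \[
    g_{\mathrm{hyp}}=|d\log\rho|^2g_Q=\frac{d\rho^2+dz^2}{\rho^2}.
  \]
  By (\ref{eq:key}) and the Cauchy-Schwarz inequality, $|d\log\xi|<|d\log\rho|$. So $\log\xi$ and $\log\rho$ are both $1$-Lipschitz for $g_{\mathrm{hyp}}$. The sets $\{\xi\leq C,\ \rho\geq C^{-1}\}$ are compact in $Q^\circ$, hence $g_{\mathrm{hyp}}$ is complete. On the universal cover of $Q^\circ$, the map $w$ is then a local isometry from a complete surface to the hyperbolic plane $\HH$, and therefore a diffeomorphism.

  The deck transformations preserve $\rho$ and $dz$, so they are translations in $z$. If one of them were nontrivial, $\xi$ would be periodic in $z$. By (\ref{eq:linear}) its mean over a period would have the form $a+b\rho^2$, with $0<2b\rho^2<a+b\rho^2$ for all $\rho>0$. This is impossible, so $w:Q^\circ\to\HH$ is a diffeomorphism.

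  \emph{The boundary.} The form $Z^\flat$ is smooth and closed on $M$, and $M\setminus M^\circ$ has codimension $2$, so $z$ extends smoothly to $M$. Since $\xi_\rho>0$, the function $\xi$ is bounded on bounded subsets of $\HH$. Hence $w:Q\to\HH\cup\R$ is proper, and in particular onto. The fibre over a point $z_0\in\R$ is the decreasing intersection of the closures of the connected sets $\{\rho>0,\ |w-z_0|<\varepsilon\}$. These closures are compact, so the fibre is connected. It is also discrete, because $z$ is strictly monotone along each edge. So $w$ is a proper continuous bijection, hence a homeomorphism.
\end{proof}

\section{Boundary values}
\label{sec:boundary}

We identify $\partial Q$ with $\R$ by means of $z$. The vertices form a closed discrete subset, and the edges are the complementary intervals. Let $f(z)>0$ be the restriction of $\xi$ to $\partial Q$.

\begin{prop}\label{prop:f}
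  The function $f$ is affine on each edge. At a vertex $z_j$, its slopes $s_{j-1}$ on the left and $s_j$ on the right satisfy
  \begin{equation}\label{eq:jump}
    s_j-s_{j-1}=f(z_j)^{-2}.
  \end{equation}
  Over a compact edge $[z_j,z_{j+1}]$ lies a sphere $D_j$ of area $2\pi(z_{j+1}-z_j)$, and the integer $d_j=2+D_j\cdot D_j$ satisfies
  \begin{equation}\label{eq:degree}
    d_j=\int_{z_j}^{z_{j+1}}\frac{2\,dz}{f^3}>0.
  \end{equation}
\end{prop}
\begin{proof}
  On an edge choose the basis as in (\ref{eq:edge}), and write $T=\alpha K_1+\beta K_2$. Then $\nabla\xi=-JT=-\beta\nabla z$, so $f$ has constant slope $-\beta$.

  At a fixed point $x$, take for $K_1$, $K_2$ the standard generators of $U(1)^2$ acting on $T_xM=\C^2$, ordered so as to form an oriented basis. On the curve $\{K_1=0\}$ the field $\nabla z=JK_2$ points towards $x$. So this curve lies on the left of the vertex, and the slope there is $-\beta$. On the curve $\{K_2=0\}$ we have in the same way $\sigma(K_2)=1$ and $\nabla z=-JK_1$, so the slope is $\alpha$. The jump is therefore
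  \[
    \alpha+\beta=\sigma(T)(x)=\tfrac12\Delta\xi(x).
  \]
  Since $d\xi(x)=0$, equation (\ref{eq:main}) gives (\ref{eq:jump}).

  Over a compact edge, with the basis of (\ref{eq:edge}), the circle generated by $K_2$ acts on $D_j$ freely except for two fixed points. So $D_j$ is a sphere. As $|dz|=|K_2|$, its area form is $dz\,d\theta_2$, where $\theta_2$ has period $2\pi$. Now (\ref{eq:degree}) is lemma \ref{lem:GB}.
\end{proof}

By (\ref{eq:jump}) the slopes increase strictly. Multiplying (\ref{eq:degree}) by the slope $s_j$ gives $d_js_j=f(z_j)^{-2}-f(z_{j+1})^{-2}$. By (\ref{eq:jump}) again, this reads
\begin{equation}\label{eq:rec}
  s_{j-1}+s_{j+1}=(2-d_j)s_j,\qquad\text{where }2-d_j\leq1.
\end{equation}

\begin{cor}\label{cor:three}
  For each compact edge $[z_j,z_{j+1}]$ one has $s_{j-1}<0<s_{j+1}$. There are at most three fixed points.
\end{cor}
\begin{proof}
  If $s_{j-1}\geq0$, then $s_{j-1}+s_{j+1}>s_j>0$, which contradicts (\ref{eq:rec}). The case $s_{j+1}\leq0$ is symmetric. Four fixed points would give three consecutive compact edges, and the slope on the middle one would be both positive and negative.
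\end{proof}

From now on the vertices are $z_1<\dots<z_n$ and the slopes are $s_0<\dots<s_n$.

\section{The solutions}
\label{sec:solutions}

\subsection{The function $\xi$}

We regard $(\rho,z)$ as cylindrical coordinates on $\R^3$, and put $R_j=\sqrt{\rho^2+(z-z_j)^2}$. We need two classical facts.
\begin{itemize}
\item A line in $\R^3$ is polar, so it is a removable singularity for locally bounded harmonic functions \cite[Chapter 5]{ArG01}.
\item A positive harmonic function on $\R^3\setminus\{x_1,\dots,x_n\}$ has the form $c+\sum a_j|x-x_j|^{-1}$ with $c,a_j\geq0$. This is Bôcher's theorem at each $x_j$, followed by Liouville's theorem \cite[Chapter 3]{ABR01}.
\end{itemize}

\begin{prop}\label{prop:xi}
  One has $n\geq1$, $s_0=-s_n$, and for some constant $A\geq0$,
  \begin{equation}\label{eq:xi}
    \xi=A+\sum_{j=1}^na_jR_j,\qquad a_j=\tfrac12(s_j-s_{j-1}).
  \end{equation}
\end{prop}
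\begin{proof}
  Put $V=\xi_\rho/\rho$. The equation in (\ref{eq:linear}) reads $\rho V_\rho+\xi_{zz}=0$. Differentiating in $\rho$ gives $(\rho V_\rho)_\rho+\rho V_{zz}=0$, so $V$ is harmonic on $\R^3$ away from the axis. Moreover
  \[
    V=\frac{\langle d\xi,d\log\rho\rangle}{|d\rho|^2}=\frac{\Delta\xi}{2|Z|^2}.
  \]
  By (\ref{eq:main}) and (\ref{eq:edge}), the last expression is continuous and positive on $Q$ minus the vertices. So $V$ is a positive harmonic function on $\R^3$ minus $n$ points, and $V=c+\sum a_j/R_j$ with $c,a_j\geq0$.

  It follows that $\xi-\frac c2\rho^2-\sum a_jR_j$ depends only on $z$. It solves the equation in (\ref{eq:linear}), because $\rho^2$ and $R_j$ do, so it is an affine function $A+Bz$. The inequality in (\ref{eq:linear}) now gives
  \[
    0<\xi-\rho\,\xi_\rho=A+Bz-\frac c2\rho^2+\sum_{j=1}^na_j\frac{(z-z_j)^2}{R_j}.
  \]
  Letting $\rho\to\infty$, we find $c=0$ and $A+Bz\geq0$ for every $z$. Thus $B=0$ and $A\geq0$. Since $V>0$ we have $n\geq1$. Finally $f=A+\sum a_j|z-z_j|$, which gives the values of the $a_j$ and $s_n=\sum a_j=-s_0$.
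\end{proof}

\subsection{The metric}

\begin{prop}\label{prop:unique}
  Two manifolds satisfying the hypotheses of theorem \ref{thm:B} and having the same function $f$ are isometric, by an orientation preserving isometry.
\end{prop}
\begin{proof}
  By (\ref{eq:xi}), $f$ determines $\xi(\rho,z)$. Then (\ref{eq:key2}) determines $|d\rho|^2$, hence the metric $g_Q$ and the nowhere vanishing vector field $X=JT=-\nabla\xi$ on $\HH$.

  Choose $K\in\ft$ with $T\wedge K=K_1\wedge K_2$. The frame $(X,JK)$ of $\HH$ has oriented area $\rho$. So $JK=FX+Y$, where the component $Y\perp X$ is determined and $F$ is a function. Now $JK$ commutes with $X$, and the form $K\lrcorner\,\omega_K=F\,d\xi^{-1}+\xi^{-2}Y^\flat$ is closed. This gives
  \[
    dF(X)\,X=-[X,Y],\qquad dF\wedge d\xi^{-1}=-d(\xi^{-2}Y^\flat).
  \]
  These equations determine the derivatives of $F$ along $X$ and orthogonally to $X$. So $F$ is determined up to a constant, which we fix by adding a multiple of $T$ to $K$. Formula (\ref{eq:block}), written in the basis $(T,K)$, now shows that our two manifolds contain open sets which are isometric, by an isometry preserving $J$.

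  Both manifolds are simply connected. Indeed $\pi_1(M^\circ)\to\pi_1(M)$ is onto, $\pi_1(M^\circ)$ is generated by the loops in any one orbit since $Q^\circ$ is contractible, and an orbit close to a fixed point lies in a ball of $M$. Einstein metrics are real analytic \cite{DK81}. To conclude we apply Myers' theorem: an isometry between connected open subsets of complete, simply connected, analytic Riemannian manifolds extends to a global isometry \cite[Chapter VI, \S6]{KN63}.
\end{proof}

\section{The classification}
\label{sec:classification}

\subsection{The known examples}
\label{sec:examples}

The metrics below are complete, toric and Ricci flat, and their curvature tends to zero. They are Hermitian with $W^+\neq0$. For the first four this is classical, see \cite{CT10} for the torus actions and \cite[\S1]{Li23} for a survey. For the last one see \cite{CT11} and \cite[Theorem 1.2]{AA21}. So the previous sections apply to all of them. We record the data that distinguish them.
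\begin{itemize}
\item The reversed Taub-NUT metric has one fixed point.
\item The Taub-bolt metric has two fixed points. They lie on an invariant sphere of self-intersection $+1$ or $-1$ according to the orientation, and both orientations are Hermitian.
\item The reversed Eguchi-Hanson metric has two fixed points, on an invariant sphere of self-intersection $+2$.
\item The Kerr metric with parameters $m>0$, $a\in\R$ has two fixed points, on an invariant sphere of self-intersection $0$. In Boyer-Lindquist coordinates this sphere is $r=r_+=m+\sqrt{m^2+a^2}$, and $\lambda=2m(r-a\cos\theta)^{-3}$. The ratio of the values of $\lambda$ at the two fixed points is $\big(\frac{r_++a}{r_+-a}\big)^3$, which takes every positive value.
\item The Chen-Teo metrics have three fixed points. The areas of the two invariant spheres have ratio $\frac{1-\tau}{1+\tau}$, where $\tau\in(-1,1)$ is the parameter called $\lambda$ in \cite{CT11}. This ratio takes every positive value.
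\end{itemize}

\subsection{Proof of theorem \ref{thm:B}}

By corollary \ref{cor:three} and proposition \ref{prop:xi} we have $1\leq n\leq3$. Replacing $g$ by $t^2g$ multiplies $\xi$ by $t^{\frac23}$ and $z$ by $t^2$, so we can fix the scale by
\[
  s_0=-1,\qquad s_n=1.
\]
Reversing the orientation of $\ft$ changes $z$ into $-z$, so the fixed points may be numbered from either end. With $f_j=f(z_j)$, equations (\ref{eq:jump}) and (\ref{eq:degree}) give
\begin{equation}\label{eq:data}
  f_j=(s_j-s_{j-1})^{-\frac12},\qquad z_{j+1}-z_j=d_j\,\frac{f_j^2f_{j+1}^2}{f_j+f_{j+1}}.
\end{equation}
So the numbers $s_j$ and $d_j$ determine $f$, up to the choice of the additive constant in $z$. By proposition \ref{prop:unique} they determine $g$. It remains to list their possible values, and to see that each is attained by a metric of section \ref{sec:examples}.

\subsubsection*{The case $n=1$} There is no parameter, so $g$ is the reversed Taub-NUT metric.

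\subsubsection*{The case $n=2$} Equation (\ref{eq:rec}) reads $(2-d_1)s_1=0$.

Suppose $d_1=2$, that is $D_1\cdot D_1=0$. The only parameter is $s_1\in(-1,1)$. It is determined by the ratio of the values of $\lambda$ at the two fixed points, which is $(f_2/f_1)^3=\big(\frac{1+s_1}{1-s_1}\big)^{3/2}$. Some Kerr metric has the same ratio, so $g$ is a Kerr metric.

Suppose $d_1\neq2$. Then $s_1=0$, so $f_1=f_2=1$ and $z_2-z_1=\frac12d_1$. Evaluating (\ref{eq:xi}) at a vertex gives $A=1-\frac14d_1$. Since $A\geq0$, we have $d_1\in\{1,3,4\}$, that is $D_1\cdot D_1\in\{-1,1,2\}$. So $g$ is the Taub-bolt metric with one of its two orientations, or the reversed Eguchi-Hanson metric.

\subsubsection*{The case $n=3$} By corollary \ref{cor:three}, $s_1=-p$ and $s_2=q$ with $p,q\in(0,1)$. The equations (\ref{eq:rec}) are
\[
  1-q=(2-d_1)p,\qquad 1-p=(2-d_2)q.
\]
The left hand sides are positive, so $d_1=d_2=1$ and $p+q=1$. The only parameter is $p$. From (\ref{eq:data}) we get $(f_1,f_2,f_3)=(q^{-\frac12},1,p^{-\frac12})$ and
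\[
  \frac{\operatorname{area}(D_2)}{\operatorname{area}(D_1)}=\frac{z_3-z_2}{z_2-z_1}=\frac{q+\sqrt q}{p+\sqrt p}.
\]
This ratio is a strictly decreasing function of $p$, so it determines $p$. Some Chen-Teo metric has the same ratio, so $g$ is a Chen-Teo metric.

This completes the proof of theorem \ref{thm:B}, and hence of theorem \ref{thm:A}.\qed

\end{document}
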